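# Exact Parallelisation of Penalised Least Squares Changepoint Detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamic programming methods for the penalised least squares changepoint problem are sequential, and their worst case cost is quadratic in the length $n$ of the series. The Chunk and Deal procedures of Tickle et al. (2018) share the work among $L$ cores, but give up exactness and are known to be consistent only under restrictions on $L$. We construct versions of both that return the exact minimiser for every data set and every $L\le n$. Exact Deal takes time $O(n\log^2 n/\sqrt L)$ in the worst case. Even on one core, this appears to be the first exact algorithm with a near-linear worst case cost. Exact Chunk takes time $n/L$, up to logarithmic factors, with high probability when the data are an arbitrary signal plus Gaussian noise and the penalty has the usual logarithmic size. Consistency follows for any number of cores, with location error $O_p(1)$ in place of $(\log n)^{1+\alpha}$.

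## 1 Introduction

Minimising a penalised cost is a standard way of locating multiple changes in a long series. This article asks how quickly the minimiser can be found, and how well the work can be divided among many cores.

Let $y_1,\dots,y_n$ be the data, with $n\ge4$. For $0\le s\le t\le n$ write

$$S_t=\sum_{r\le t}y_r,\qquad \ell_{s,t}(x)=\sum_{r=s+1}^t(y_r-x)^2,\qquad \mathcal C(s,t)=\min_x\ell_{s,t}(x).$$

Given a penalty $\beta>0$, we seek the number $m$ and the locations $0=\tau_0<\tau_1<\dots<\tau_{m+1}=n$ that minimise

$$\sum_{i=1}^{m+1}\{\mathcal C(\tau_{i-1},\tau_i)+\beta\}.\tag{1}$$

Let $D(s,t)$ be the minimum of the same criterion for the data $y_{s+1},\dots,y_t$, with $D(s,s)=0$. Then $F(t)=D(0,t)$ satisfies

$$F(t)=\min_{s<t}\{F(s)+\mathcal C(s,t)+\beta\}.\tag{2}$$

Optimal Partitioning (Jackson et al., 2005) evaluates (2) in time $O(n^2)$. PELT (Killick et al., 2012) prunes values of $s$, and has linear expected cost under conditions that make changes frequent. FPOP (Rigaill, 2015; Maidstone et al., 2017), DUST (Runge et al., 2025) and Papillon (Romano et al., 2026) are fast in simulations even when changes are rare. Pruning does not help in the worst case: Runge et al. (2025) give data on which no candidate can be discarded.

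Faster methods have been approximate. Miller et al. (2010) minimise (1) to within an additive $\epsilon$ in time $\tilde O(n^{3/2}\log(U/\epsilon))$, where $U$ bounds the input; the exponent is about $4/3$ in their conference version. They also obtain a factor $1+\epsilon$ in time $O(\epsilon^{-1}n\log^2n)$, and leave a faster exact algorithm to future work. Li et al. (2023) give an almost linear procedure with statistical guarantees, which does not minimise (1) exactly.

The closest work on parallelisation is that of Tickle et al. (2018). Their Chunk procedure gives each of $L$ cores a stretch of the series, and their Deal procedure gives each core a residue class of candidate changepoints. For a fixed number of fixed changes, they show that both find the right number of changes, with location error at most $\lceil(\log n)^{1+\alpha}\rceil$. They assume $L\to\infty$ and $L=o(n)$, and for Deal also $L\ge\lceil(\log n)^{1+\alpha}\rceil$. Their cost bounds, valid with probability tending to one, are $O((n/L)^2+m^2)$ for Chunk and $O((n/L)^2+L^2)$ for Deal. Neither procedure is exact. Exact parallel methods exist for recursions with convex or concave weights (Ding et al., 2024), but $\mathcal C$ lacks the Monge property that these need (Miller et al., 2010).

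We keep these two ways of dividing the work and change what the cores compute. The resulting procedures are exact, need no growth condition on $L$, and have near-linear total cost: Exact Deal on one core for all data, and Exact Chunk on any number of cores for noisy data.

Section 2 describes the procedures. Section 3 establishes their exactness, cost and consistency. Section 4 sets out what remains open. Proofs are in the Appendix.

## 2 Exact Parallelisation of Dynamic Programming Methods

We have $1\le L\le n$ cores with shared memory. Arithmetic operations, comparisons and square roots of real numbers take unit time, and the cost of setting up the cores is ignored. Cumulative sums of $y_r$ and $y_r^2$ take time $O(n/L+\log n)$. After that, any $\mathcal C(s,t)$ and the coefficients of any $\ell_{s,t}$ are available in constant time. Intervals of positions contain integers only.

### 2.1 Exact Chunk

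A core working on a *block* $B=[a,b]\subseteq[1,n-1]$ of possible changepoints does not know the solution elsewhere. However, the rest of the series acts on $B$ only through two numbers: the fitted level $\mu$ that enters the block and the level $\nu$ that leaves it. If the first and last changepoints in $B$ are $i\le j$, the block contributes

$$\Phi_{ij}(\mu,\nu)=\ell_{a,i}(\mu)+D(i,j)+\ell_{j,b}(\nu).$$

Call $(i,j)$ *relevant* if there is a point $(\mu,\nu)$ at which it minimises $\Phi_{ij}$ over all pairs in $B$, with either $i<j$ or $\mu\ne\nu$. The *table* $T(B)$ lists the triples $(i,j,D(i,j))$ for the relevant pairs.

The tables of adjacent blocks $B_1<B_2$ are *merged* as follows. The candidates are the entries of both tables, together with

$$\big(i_1,\ j_2,\ \gamma_1+\mathcal C(j_1,i_2)+\beta+\gamma_2\big)\quad\text{for }(i_1,j_1,\gamma_1)\in T(B_1),\ (i_2,j_2,\gamma_2)\in T(B_2).$$

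With $[a,b]=B_1\cup B_2$, a candidate $(i,j,\gamma)$ defines the quadratic $\ell_{a,i}(\mu)+\gamma+\ell_{j,b}(\nu)$. We keep one copy of each candidate whose quadratic is minimal at some $(\mu,\nu)$, with either $i<j$ or $\mu\neq\nu$.

> **Algorithm 1: Exact Chunk**
>
> **Step 1.** Halve $[1,n-1]$ repeatedly to obtain a binary tree of blocks. A leaf $\{a\}$ has the table $\{(a,a,0)\}$.
>
> **Step 2 (split phase).** Share the subtrees rooted at depth $\lceil\log_2L\rceil$ equally among the cores. Each core merges upwards within its subtrees.
>
> **Step 3 (merge phase).** Carry out the remaining merges level by level, in parallel.
>
> **Step 4.** Take the least of $\mathcal C(0,n)+\beta$ and the values $\mathcal C(0,i)+\gamma+\mathcal C(j,n)+2\beta$ for $(i,j,\gamma)\in T([1,n-1])$. Trace the winner down the tree.

No overlap between chunks is needed. Summarising chunks by small min-plus matrices is a known approach to parallel dynamic programming (Maleki et al., 2014). The difficulty here is to prove that the tables are small.

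### 2.2 Exact Deal

Let $q=\lfloor\sqrt L\rfloor$, and label $q^2$ cores by pairs of residues modulo $q$. Cut $\{0,\dots,n\}$ into consecutive *groups* of $q$ points, the last possibly shorter. We deal out both indices of (2), and use a single-core routine, Proposition 3.2 below, which evaluates many minima at once.

> **Algorithm 2: Exact Deal**
>
> **Step 1.** If $q>1$, compute $D(s,t)$ for all $s\le t$ in a common group. Share the values of $s$ among the cores, and use the one-core version of this algorithm for each.
>
> **Step 2.** Set $g(0)=0$ and $g(t)=\infty$ for $t>0$. Apply the following recursion to $U=\{0,\dots,n\}$.
>
> - If $U$ is one group, set $F(t)=\min\{g(s)+D(s,t):s\in U,\ s\le t\}$ for $t\in U$.
> - Otherwise divide the groups of $U$ into halves $U_1<U_2$, and recurse on $U_1$. For $t\in U_2$, replace $g(t)$ by the smaller of $g(t)$ and $\min_{s\in U_1}\{F(s)+\mathcal C(s,t)+\beta\}$. In this update, core $(i,j)$ applies Proposition 3.2 to the indices $s\equiv i$ and $t\equiv j$ modulo $q$. Then recurse on $U_2$.
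>
> **Step 3.** Trace the minimisers back from $n$.

The reduction of (2) to batches of minima is standard (Bentley and Saxe, 1980; Künnemann et al., 2017). What is new is the near-linear evaluation of a batch.

## 3 Exactness and Consistency of the Parallelised Approaches

Two propositions underlie the results. The first concerns the model

$$y=f+\sigma Z,\qquad Z\sim N(0,I_n),\qquad \lambda=\beta/\sigma^2+\log n,\tag{3}$$

where $\sigma>0$ and the signal $f\in\mathbb R^n$ is arbitrary. Constants in $O(\cdot)$ are absolute.

**Proposition 3.1.** *Under (3), with probability at least $1-1/n$, every block contains only $O(\lambda^2\log^6n)$ points that belong to its relevant pairs.*

**Proof:** See Appendix.

This is a smoothed analysis in the sense of Spielman and Teng (2004), and one step is in the spirit of the winner gap bounds of Beier and Vöcking (2006). We also use the link between changepoints and convex hulls of cumulative sums, due to Romano et al. (2023, 2026).

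**Proposition 3.2.** *Let $I,J\subset\{0,\dots,n\}$ be sorted sets of size at most $k$, with $\max I<\min J$, and let $g:I\to\mathbb R$. For any data, one core can compute $\min_{s\in I}\{g(s)+\mathcal C(s,t)\}$ and a minimiser, for all $t\in J$, in total time $O(k\log(2k))$.*

**Proof:** See Appendix.

The proof starts from the lower envelope of quadratics used by Rigaill (2015). It then deletes pieces of the envelope, much as Skyum (1991) deletes points to build a farthest-point Voronoi diagram.

### 3.1 Exactness, Computational Cost and Consistency of Exact Chunk and Exact Deal

**Theorem 3.3.** *For all data, all $\beta>0$ and all $1\le L\le n$, Exact Chunk returns a minimiser of (1). There is an absolute constant $c$ such that under (3), with probability at least $1-1/n$, it takes time*

$$O\big(\lambda^c\,n/L\big).$$

*In particular, if $\beta=O(\sigma^2\log n)$, the time is $O((n/L)\log^cn)$ for every signal $f$.*

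**Proof:** See Appendix.

Any exact method must read the data, so this is optimal up to the logarithmic factor. Nothing is assumed about the number, size or spacing of the changes, and $f$ need not be piecewise constant. By conditioning, the bound also holds for any Gaussian noise with covariance at least $\sigma^2I_n$.

**Theorem 3.4.** *For all data, all $\beta>0$ and all $1\le L\le n$, Exact Deal returns a minimiser of (1) in time*

$$O\big(n\log^2n/\sqrt L\big).$$

**Proof:** See Appendix.

For every $L$, this improves on the bound $(n/L)^2+L^2$ for Deal by a factor of order at least $n^{1/4}/\log^2n$, and it needs no model. On one core it lowers the worst case cost of minimising (1) from $O(n^2)$ to $O(n\log^2n)$. Alternating the steps of our two procedures achieves the better of the two bounds.

Because the procedures are exact, every statistical property of the minimiser of (1) passes to them. We record two such properties, which are due to the authors cited in the proof. Let $f$ be piecewise constant, with changes of sizes $\Delta_1,\dots,\Delta_m$ at $\tau_1,\dots,\tau_m$, and let $\hat\tau_1,\dots,\hat\tau_{\hat m}$ be the output of either procedure.

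**Corollary 3.5.** *The following hold under (3) for every sequence $1\le L(n)\le n$.*

*(a) Let $\sigma=1$, let $m$ and the segment means be fixed, and let $\tau_i=\lfloor\theta_in\rfloor$ for fixed $0<\theta_1<\dots<\theta_m<1$. If $\beta=(2+\epsilon)\log n$ with $\epsilon>0$, then $\mathbb P(\hat m=m)\to1$ and $\max_i|\hat\tau_i-\tau_i|=O_p(1)$.*

*(b) Let all parameters vary with $n$. There are constants $C_1,C_2,C_3$ with the following property. If $\beta=C_1\sigma^2\log n$ and, for some $\alpha>0$,*

$$\min_i\Delta_i^2\cdot\min_i(\tau_i-\tau_{i-1})\ge C_2\sigma^2(\log n)^{1+\alpha},$$

*then with probability tending to one, $\hat m=m$ and $|\hat\tau_i-\tau_i|\le C_3\sigma^2\Delta_i^{-2}\log n$ for all $i$.*

**Proof:** See Appendix.

Part (a) is the setting of Theorems 3.2 and 3.3 of Tickle et al. (2018). The conditions on $L(n)$ have gone, and the error has the best possible order.

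Proposition 3.1 also bears on sequential pruning. At time $b$, FPOP retains those $j\le b$ that minimise $F(j)+\ell_{j,b}(\nu)$ for some $\nu$. Simulations show that there are few of them (Maidstone et al., 2017; Romano et al., 2026), but we know of no earlier proof of this for general signals.

**Corollary 3.6.** *Under (3), with probability at least $1-1/n$, FPOP retains $O(\lambda^2\log^6n)$ candidates at every time $b<n$.*

**Proof:** See Appendix.

Finally, a linear speed-up is available for all data if a small error per segment is allowed.

**Corollary 3.7.** *Let the data be arbitrary and let $0<\epsilon\le1$. Add independent $N(0,\epsilon^2\beta/(360\log n))$ noise to each observation and run Exact Chunk. With probability at least $1-2/n$, this takes time $O((n/L)(\epsilon^{-2}\log n)^c)$, and on the original data the output has cost at most $F(n)+\epsilon\beta(m+m'+1)$. Here $m$ and $m'$ count the changes in a minimiser of (1) and in the output.*

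**Proof:** See Appendix.

## 4 Discussion

Parallelising the minimisation of (1) need not cost any accuracy. The exact minimiser can be found in near-linear time for all data, and with an essentially linear speed-up for any signal observed in Gaussian noise.

The strongest statement one could want is an exact algorithm that takes time $n/L$, up to logarithmic factors, on all data. We have neither proved nor refuted this. Theorem 3.3 needs noise, Theorem 3.4 gains only $\sqrt L$, and Corollary 3.7 is not exact. Exact Chunk itself does need noise. If $y_r=\epsilon r$ with $0<n^3\epsilon^2<\beta$, then the choice $(\mu,\nu)=(y_j,y_{j+1})$ makes $(j,j)$ relevant for every interior point $j$ of a block.

Our results concern the modified procedures, squared error loss and unit-cost arithmetic. We have not optimised the exponent $c$, which is large in our proof, and we report no simulations.

## Appendix

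### A.1 Fits

Fix a block $B=[a,b]$. A *fit* with *ends* $(\mu,\nu)$ consists of points $t_1<\dots<t_k$ in $B$, with $k\ge1$, and levels $x_0=\mu,x_1,\dots,x_k=\nu$. Putting $t_0=a$ and $t_{k+1}=b$, its cost is

$$\sum_{h=0}^k\ell_{t_h,t_{h+1}}(x_h)+\beta(k-1).$$

A fit is *optimal* if it has least cost among fits with its ends, and *proper* if consecutive levels differ. The least cost with $t_1=i$ and $t_k=j$ is $\Phi_{ij}(\mu,\nu)$. An optimal fit with $k\ge2$ is proper, since deleting a point between equal levels saves $\beta$. Thus the relevant pairs are exactly the pairs $(t_1,t_k)$ of proper optimal fits.

Call a vector $v$ *$\kappa$-flat about $x$* on an interval if $\{\sum_{r\in I}(v_r-x)\}^2\le\kappa|I|$ for every subinterval $I$.

**Lemma A.1.** *(i) In an optimal fit, $y$ is $2\beta$-flat about $x_h$ on $(t_h,t_{h+1}]$ for $0\le h\le k$.*

*(ii) If a sub-block contains a point of a proper optimal fit, then the points in that sub-block and their adjacent levels form a proper optimal fit on it.*

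*Both statements also hold for a minimiser of (1), with the segment means as levels.*

**Proof.** (i) Giving a subinterval $I$ its own mean as level adds at most two points, and lowers the squared error by $\{\sum_{I}(y_r-x_h)\}^2/|I|$.

(ii) A cheaper fit on the sub-block with the same ends could be substituted into the original, lowering its cost.

The same arguments apply to a minimiser of (1). Its adjacent means differ, since otherwise a changepoint could be deleted. $\square$

### A.2 Proof of Proposition 3.1

If $\sigma^2>\beta$, write the noise as a sum of independent Gaussian vectors with variances $\beta$ and $\sigma^2-\beta$, condition on the second, and absorb it into $f$. After rescaling, we may therefore assume $\sigma=1$ and $\beta\ge1$. We may also assume $\lambda\le n$, as the result is otherwise trivial. By time reversal, it suffices to count the last points of proper optimal fits, with failure probability at most $5n^{-3}$.

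Let $\mathcal A$ be the event that $Z$ is $(10\log n)$-flat about $0$ on $(0,n]$. A union bound gives $\mathbb P(\mathcal A^c)\le2n^{-3}$. Put

$$\eta=\frac1{96\sqrt{\log n}},\qquad\delta=16\eta\sqrt\beta.$$

We use three lemmas. The first bounds the number of last points in one window. The second reduces all possible ends to a small grid. The third bounds the number of windows that matter for each grid point.

**Lemma A.2.** *There is $H=O(\lambda\log n)$ such that, on $\mathcal A$ and outside an event of probability $2n^{-3}$, the following holds. Whenever $y$ is $2\beta$-flat about some level on $(s,t]$, at most $H$ of the points $(r,S_r)$, $s\le r\le t$, lie on the boundary of their convex hull.*

**Proof.** Almost surely no three of the points are collinear. Fix $(s,t]$, restrict all vectors to it, and let $d=t-s$. Write $\hat v$ for the nondecreasing least squares fit to a vector $v$. The number $N$ of edges of the lower hull is the number of constant pieces of $\hat y$ (Barlow et al., 1972, Chapter 1).

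Let $\Pi$ be the projection onto the cone of nondecreasing vectors with sum zero, so that $\Pi v=\hat v-\bar v\mathbf 1$. Near almost every $y$, the map $\Pi$ is an orthogonal projection of rank $N-1$, a fact also exploited by Meyer and Woodroofe (2000). Projections onto convex sets are monotone maps, so $y\mapsto y+\Pi y$ is injective. Its Jacobian is $2^{N-1}$ almost everywhere. With $\varphi$ the standard Gaussian density, a change of variables gives

$$1\ge\int\varphi(y+\Pi y-f)\,2^{N-1}\,dy=\mathbb E\Big[2^{N-1}\exp\big(-\langle Z,\Pi y\rangle-\tfrac12\|\Pi y\|^2\big)\Big].$$

Since $Z-\Pi Z$ lies in the polar cone, $\langle Z,\Pi y\rangle\le\langle\Pi Z,\Pi y\rangle$. Markov's inequality now shows that, with probability at least $1-n^{-5}$,

$$(N-1)\log2\le\tfrac12\|\Pi Z\|^2+\|\Pi y\|^2+5\log n.\tag{4}$$

Take a union bound over all intervals, and over lower and upper hulls.

Suppose $v$ is $\kappa$-flat about $x$, and index its coordinates by $1,\dots,d$. The formula $\hat v_r=\max_{i\le r}\min_{j\ge r}\operatorname{mean}(v_i,\dots,v_j)$ gives

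$$-\sqrt{\kappa/r}\le\hat v_r-x\le\sqrt{\kappa/(d-r+1)}.$$

Hence $\|\Pi v\|^2\le\|\hat v-x\mathbf 1\|^2\le2\kappa(1+\log n)$. Applying this to $y$ and $Z$ in (4) gives $N=O(\lambda\log n)$. The upper hull is treated in the same way. $\square$

**Lemma A.3.** *For each block there is a deterministic set $\mathcal N\subset\mathbb R^2$, of size $O(\lambda\log^3n)$, with the following property on $\mathcal A$. Given an optimal fit with ends $(\mu,\nu)$ and last point $j$, there is $(\mu',\nu')\in\mathcal N$ such that:*

- $(b-j)(\nu-\nu')^2\le\eta^2$;
- *after its ends are changed to $(\mu',\nu')$, the fit is within $\delta$ of optimal for these ends.*

**Proof.** Let $\rho=\sqrt{2\beta}+\sqrt{10\log n}$. For each integer $h\ge0$ with $2^h\le b-a$, let $E_h$ be the closed real interval of half-width $\rho2^{-h/2}$ centred at the mean of $f$ on $(a,a+2^h]$. Define $d(\mu)=\max\{2^{h+1}:\mu\in E_h\}$, or $0$ if there is no such $h$.

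If an optimal fit has left end $\mu$ and first point $i\ge a+2^h$, then Lemma A.1(i) and $\mathcal A$ give $\mu\in E_h$. Hence $i-a\le d(\mu)$.

The endpoints of the $E_h$ cut $\mathbb R$ into $O(\log n)$ intervals, possibly single points, on which $d$ is constant. An interval on which $d=2^{h+1}$ lies in $E_h$, so it can be cut into $O(\rho/\eta)$ cells of length at most $\eta/\sqrt d$. An interval on which $d=0$ counts as one cell. Choose a representative of each cell. There are $O(\lambda^{1/2}\log^{3/2}n)$ representatives.

Suppose an optimal fit has left end $\mu$, and $\mu'$ is in the same cell. By Lemma A.1(i),

$$|\ell_{a,i}(\mu')-\ell_{a,i}(\mu)|\le2|\mu-\mu'|\sqrt{2\beta(i-a)}+(i-a)(\mu-\mu')^2\le2\sqrt{2\beta}\,\eta+\eta^2\le4\eta\sqrt\beta.$$

Make the same construction at the right end, and let $\mathcal N$ be the product of the two sets of representatives. Let $(\mu',\nu')$ represent $(\mu,\nu)$. The first claim is the right-hand version of $(i-a)(\mu-\mu')^2\le\eta^2$.

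Let $V$ and $V'$ be the optimal costs for the two pairs of ends. Our fit, with its ends changed, costs at most $V+8\eta\sqrt\beta$. Changing the ends of an optimal fit for $(\mu',\nu')$ to $(\mu,\nu)$ gives $V\le V'+8\eta\sqrt\beta$. The second claim follows. $\square$

For the next lemma, fix a block, deterministic ends $(\mu,\nu)$, a power of two $w$ and a sign $\varsigma\in\{-1,1\}$. Let $s\in[a,b-w]$ be a multiple of $w$. A fit with these ends has *type $s$* if

$$k\ge2,\qquad t_{k-1}\le s,\qquad s+w\le t_k<s+2w,\qquad\varsigma(x_{k-1}-\nu)\ge\tfrac14\sqrt{\beta/w}.$$

These conditions do not involve the data. Call $s$ *competitive* if some fit of type $s$ is within $\delta$ of optimal.

**Lemma A.4.** *For every integer $R\ge1$, the probability that $\mathcal A$ holds and more than $2R$ values of $s$ are competitive is at most $n(1+e^{-4})^{-R}$.*

**Proof.** Define the *score* of a fit as its cost minus $\ell_{a,b}(\nu)$. The score depends only on the data up to the last point of the fit. Let $M(t)$ be the least score of a fit with last point at most $t$, and let $G(s)$ be the infimum of the scores of fits of type $s$. With $\mathcal F_t=\sigma(y_r:r\le t)$, the variable $M(s)$ is $\mathcal F_s$-measurable and $G(s)$ is $\mathcal F_{s+2w}$-measurable.

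Let $v$ be the unit vector equal to $\varsigma/\sqrt w$ on $(s,s+w]$ and zero elsewhere. Put $X=\langle Z,v\rangle$, and define the events

$$\mathrm{Hit}_s=\{G(s)\le M(s)+\delta,\ X\le\sqrt{10\log n}\},\qquad\mathrm{Win}_s=\{G(s)\le M(s)-2\delta\}.$$

Adding $96\eta v$ to the data leaves $M(s)$ unchanged. It lowers the score of each fit of type $s$ by

$$2\cdot96\eta\sqrt w\,\varsigma(x_{k-1}-\nu)\ge48\eta\sqrt\beta=3\delta.$$

This translation therefore maps $\mathrm{Hit}_s$ into $\mathrm{Win}_s$. On $\mathrm{Hit}_s$ it multiplies the Gaussian density by $\exp\{-96\eta X-(96\eta)^2/2\}\ge e^{-\sqrt{10}-1/2}\ge e^{-4}$. Hence

$$\mathbb P(\mathrm{Win}_s\mid\mathcal F_s)\ge e^{-4}\,\mathbb P(\mathrm{Hit}_s\mid\mathcal F_s).$$

It follows that $(1+e^{-4}\mathbf 1_{\mathrm{Hit}_s})(1-\mathbf 1_{\mathrm{Win}_s})$ has conditional mean at most one given $\mathcal F_s$. For fixed $s_0$, the product of these factors over $s=s_0+2w,s_0+4w,\dots$ has mean at most one. So the probability that this sequence contains at least $R$ hits and no win is at most $(1+e^{-4})^{-R}$.

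Now suppose that $\mathcal A$ holds and more than $2R$ values are competitive. One of the two residue classes modulo $2w$ contains at least $R+1$ of them; let $s_0$ be the first. Each competitive $s$ is a hit, because $G(s)\le M(b)+\delta\le M(s)+\delta$. For $s\ge s_0+2w$ we have $M(s)\le G(s_0)\le M(b)+\delta$. A win at such an $s$ would give

$$M(b)\le G(s)\le M(s)-2\delta\le M(b)-\delta,$$

which is impossible. A union bound over $s_0$ finishes the proof. $\square$

**Completion of the proof.** There are only $n^{O(1)}$ choices of a block, a point of its set $\mathcal N$, a scale $w$ and a sign. We can therefore choose $R=O(\log n)$ so that, on $\mathcal A$ and outside an event of probability $n^{-3}$, each choice has at most $2R$ competitive values. Assume that this holds, together with $\mathcal A$ and the conclusion of Lemma A.2. The total failure probability is at most $5n^{-3}$.

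Fix a block. For a proper optimal fit write $j=t_k$, $p=t_{k-1}$, $\xi=x_{k-1}$ and $u=j-p$. Thus $p=a$ when $k=1$.

**Claim.** *In any interval $W\subseteq B$, at most $H$ points are last points of proper optimal fits with $p\le\min W$.*

Moving the last point while keeping the levels cannot lower the cost. So $j$ minimises, over $t\in[p,b]$,

$$\ell_{p,t}(\xi)+\ell_{t,b}(\nu)=\text{constant}+2(\nu-\xi)\{S_t-t(\xi+\nu)/2\}.$$

Let $j_1$ and $j_2$ be the smallest and largest of the points in question. Since $\xi\ne\nu$ and $[j_1,j_2]\subseteq[p,b]$, each of them gives a boundary point of the hull of $\{(t,S_t):j_1\le t\le j_2\}$. Lemma A.1(i), applied to the fit with last point $j_1$, shows that $y$ is $2\beta$-flat on $(j_1,j_2]$. Lemma A.2 now proves the Claim.

We count last points in three cases.

*Case 1: $k=1$.* The Claim with $W=B$ gives at most $H$ points.

*Case 2: $k\ge2$ and $u>b-j$.* The point $j$ lies in some $W_h=\{t\in B:2^h\le b+1-t<2^{h+1}\}$. Then $p\le b+1-2(b+1-j)\le b+1-2^{h+1}<\min W_h$. The Claim gives $O(H\log n)$ points.

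*Case 3: $k\ge2$ and $u\le b-j$.* Let $w$ be the largest power of two with $2w-1\le u$, so that $u\le4w$. Let $s$ be the multiple of $w$ with $s+w\le j<s+2w$. Then $p\le s$. By the Claim, each pair $(w,s)$ accounts for at most $H$ points, so it remains to count these pairs.

The level $\xi$ is the mean of $y$ on $(p,j]$. Deleting $j$ and extending the level $\nu$ back to $p$ saves $\beta$ and adds $u(\xi-\nu)^2$. Optimality therefore gives $|\xi-\nu|\ge\sqrt{\beta/u}$.

Take $(\mu',\nu')\in\mathcal N$ from Lemma A.3. Since $u\le b-j$ and $\beta\ge1$, we have $|\nu-\nu'|\le\eta/\sqrt u\le\frac12\sqrt{\beta/u}$. Thus

$$|\xi-\nu'|\ge\tfrac12\sqrt{\beta/u}\ge\tfrac14\sqrt{\beta/w}.$$

With its ends changed to $(\mu',\nu')$, the fit has type $s$ for one of the two signs and is within $\delta$ of optimal. So $s$ is competitive. There are consequently $O(|\mathcal N|R\log n)$ pairs $(w,s)$.

Altogether there are $O(|\mathcal N|RH\log n)=O(\lambda^2\log^6n)$ last points. $\square$

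### A.3 Proof of Proposition 3.2

Let $a=\max I$ and $Q(x)=\min_{s\in I}\{g(s)+\ell_{s,a}(x)\}$. These polynomials have degree at most two and distinct coefficients of $x^2$, so any two agree at no more than two points. Their lower envelope therefore has at most $2k-1$ pieces, and can be computed in time $O(k\log(2k))$ (Sharir and Agarwal, 1995, Chapters 3 and 6).

Let $E_1,E_2,\dots$ be the pieces from left to right. Each is a maximal closed interval with nonempty interior on which $Q$ equals one polynomial, whose index $s$ *owns* the piece. Where two pieces meet, the difference of their polynomials changes sign and so has a simple root. Hence the derivative of $Q$ jumps strictly downwards there.

For $u>0$ and $z\in\mathbb R$, put

$$\phi_e(u,z)=\min_{x\in E_e}\{Q(x)+ux^2-2zx\},$$

and let $x_e(u,z)$ be the unique minimiser. Exchanging minima gives

$$\min_{s\in I}\{g(s)+\mathcal C(s,t)\}=\min_e\phi_e(t-a,S_t-S_a)+\sum_{r=a+1}^ty_r^2,$$

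and the owner of a minimising piece is a minimising $s$. We need two facts.

**(I)** *For $e<e'$ there is a number $z_{ee'}(u)$, computable in constant time, such that $\phi_e-\phi_{e'}$ has the sign of $z-z_{ee'}(u)$.*

The derivative of $\phi_e-\phi_{e'}$ in $z$ is $2(x_{e'}-x_e)\ge0$. Equality would require both minimisers to lie at a common endpoint of the two pieces. There, $Q(x)+ux^2-2zx$ would have left derivative at most zero and right derivative at least zero, contradicting the downward jump. So the difference is strictly increasing. Its derivative stays away from zero as $z\to\pm\infty$, so it has exactly one root. It is piecewise quadratic with at most five pieces, so the root takes constant time to find.

For $e^-<e<e^+$, say that $e$ is *hidden at $u$* by $e^-$ and $e^+$ if $\phi_e(u,z)\ge\min\{\phi_{e^-}(u,z),\phi_{e^+}(u,z)\}$ for all $z$. By (I), this is equivalent to $z_{e^-e}(u)\ge z_{ee^+}(u)$.

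**(II)** *If $e$ is hidden at $u'$, then it is hidden by the same pieces at every $u\in(0,u')$.*

Suppose instead that $\phi_e$ is strictly the least of the three at $(u,z)$, and let $x^*=x_e(u,z)$. Add $(u'-u)(x-x^*)^2$ to the objective. This term is nonnegative and vanishes at $x^*$, so $e$ remains strictly least. Up to a constant, the new objective is that of $(u',\,z+(u'-u)x^*)$. Thus $e$ is not hidden at $u'$, which proves (II).

The algorithm keeps the pieces in a balanced search tree, with links between neighbours. The *deadline* of an interior piece is the largest $t\in J$ such that its current neighbours hide it at $t-a$, or $-\infty$ if there is none. By (I) and (II), a deadline can be found by bisection in time $O(\log(2k))$. The deadlines are kept in a heap.

Process the points $t\in J$ in *decreasing* order. While some piece has deadline at least $t$, delete it and recompute the deadlines of its two neighbours. By (II), such a deletion does not alter $\min_e\phi_e(u,z)$ for any $u\le t-a$ and any $z$. It is therefore valid for the present query and all remaining ones.

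When no such piece is left, the crossing points $z_{ee^+}(t-a)$ of consecutive pieces increase from left to right. By (I), a minimising piece is then found by locating $S_t-S_a$ among these crossing points, which takes one descent of the tree.

There are fewer than $2k$ deletions and at most $k$ descents, each taking time $O(\log(2k))$. $\square$

### A.4 Proofs of the theorems

**Proof of Theorem 3.3.** We show by induction that each merge produces the correct table. The leaves are correct.

In a merge, every candidate $(i,j,\gamma)$ has $\gamma\ge D(i,j)$, because $\gamma$ is the cost of a segmentation. Conversely, take a relevant pair $(i,j)$ and a proper optimal fit that witnesses it. By Lemma A.1(ii), its restriction to each child block that it meets gives an entry of that child's table. So $(i,j,D(i,j))$ is a candidate.

The minimum of the candidate quadratics therefore equals $\min_{i,j}\Phi_{ij}$ whenever $\mu\ne\nu$, and by continuity everywhere. A candidate attaining this minimum must have $\gamma=D(i,j)$. The candidates kept are thus exactly the entries of the table.

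Every value compared in Step 4 is the cost of a segmentation. By Lemma A.1(ii), a minimiser of (1) either has no change, or has its first and last changes in $T([1,n-1])$. So Step 4 returns a minimiser.

Whether a candidate is kept is determined by the sign patterns attained on $\mathbb R^2$ by $\mu-\nu$ and the differences of the candidate quadratics. The sign patterns attained by $N$ real polynomials of degree at most two in two variables can be listed with $N^{O(1)}$ arithmetic operations and comparisons (Basu et al., 2006, Chapter 13). On the event of Proposition 3.1, each merge therefore takes time $\lambda^{O(1)}$.

Each core performs $O(n/L)$ merges in Step 2, and Step 3 takes $O(\log n)$ rounds. Each entry points to the one or two entries from which it was formed, so tracing back follows the same schedule in reverse. Since $\log n\le\lambda$ and $L\le n$, the total time is $O(\lambda^cn/L)$. $\square$

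**Proof of Theorem 3.4.** Suppose the recursion reaches a group, with $F$ correct on all earlier groups. Each earlier group has been used to update this one, at their lowest common ancestor in the recursion. So for $t>0$ in the group, $g(t)$ is the minimum in (2) over $s$ in earlier groups.

Take an optimal segmentation of $y_1,\dots,y_t$, counting $0$ and $t$ among its breakpoints. Conditioning on its first breakpoint $s$ in the group of $t$ gives $F(t)=\min_s\{g(s)+D(s,t)\}$. This proves exactness.

Consider a call in Step 2 on $k>1$ groups. Each core applies Proposition 3.2 to sets of size at most $k$. For each residue $j$, the $q$ cores $(\cdot,j)$ then combine their answers for at most $k$ values of $t$, in time $O(\log(2q))$ for each value. The update therefore takes time $O(k\log n)$. A call on one group takes time $O(\log(2q))$, with one core for each pair $(s,t)$. There are $O(n/q)$ groups and $O(\log n)$ levels, so Step 2 takes time $O((n/q)\log^2n)$.

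When $q=1$ this computes all the values $F(t)$, with their minimisers, in time $O(n\log^2n)$. For $q>1$, Step 1 consists of $n+1$ such problems of length at most $q$. As $q^2\le n$, it takes time

$$O\big(\lceil(n+1)/q^2\rceil\,q\log^2(2q)\big)=O\big((n/q)\log^2n\big).$$

In Step 3, one core traces the first and last breakpoints in each group visited, in time $O(n/q)$. The breakpoints between them are then filled in for the different groups in parallel, also in time $O(n/q)$. Finally, $q\ge\sqrt L/2$. $\square$

### A.5 Proofs of the corollaries

**Proof of Corollary 3.5.** Both procedures return a minimiser of (1). In the setting of (a), Proposition 3.1 of Tickle et al. (2018) gives $\mathbb P(\hat m=m)\to1$ for this minimiser. On that event it is the least squares segmentation with $m$ changes, whose location errors are $O_p(1)$ by Yao and Au (1989). Part (b), as a statement about the minimiser of (1), is Theorem 3 of Wang et al. (2020). $\square$

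**Proof of Corollary 3.6.** Suppose $j\ge1$ minimises $F(j)+\ell_{j,b}(\nu)$. Take an optimal segmentation of $y_1,\dots,y_j$, with first level $\mu$, and follow it by the level $\nu$. This gives an optimal fit on $[1,b]$ with ends $(\mu,\nu)$, since a cheaper fit would produce a better candidate at $\nu$. The fit is proper: if it had one point and $\mu=\nu$, the candidate $0$ would be better by $\beta$. So $j$ belongs to a relevant pair, and Proposition 3.1 applies. $\square$

**Proof of Corollary 3.7.** Write the perturbed data as $y'=y+\sigma Z$. Here $\lambda=O(\epsilon^{-2}\log n)$, so the time bound follows from Theorem 3.3. Assume also that $\mathcal A$ holds, and put $\zeta=\sigma\sqrt{10\log n}=\epsilon\sqrt\beta/6$.

Let $\theta$ and $\theta'$ be the fitted step functions for $y$ and $y'$. Optimality of $\theta'$ for $y'$ shows that its penalised cost on $y$ is at most $F(n)+2\sigma\langle Z,\theta'-\theta\rangle$.

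The two segmentations have a common refinement into at most $m+m'+1$ intervals. On each such interval $I$, Lemma A.1(i) for both data sets, together with $\mathcal A$, gives $\sqrt{|I|}\,|\theta'-\theta|\le2\sqrt{2\beta}+\zeta$. The contribution of $I$ to $2\sigma\langle Z,\theta'-\theta\rangle$ is therefore at most $2\zeta(2\sqrt{2\beta}+\zeta)\le\epsilon\beta$. Refitting the means on $y$ can only lower the cost. $\square$
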